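\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\title[Optimal decay via a doubling condition]{Optimal energy decay rates for the damped wave equation on the torus via a doubling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}[subsection]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

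\begin{document}
\begin{abstract}
We prove optimal energy decay rates for damped waves on the two-torus. For the damping $\exp(-(|x|-\sigma)_+^{-\alpha})$ we find the exact power of the logarithm in the rate, improving a theorem of Kleinhenz. This is a case of an optimal bound under a non-polynomial derivative bound condition. We also show that regularity can replace such conditions: every damping of H\"older regularity $\beta\ge1$ gives decay at the rate $t^{-(\beta+2)/(\beta+3)}$, which is best possible in that class. Finally, we find the optimal rate for rough damping supported on a strictly convex set. For the indicator function of a disk it is $t^{-5/7}$. The proofs combine a stopping time argument in one dimension with an averaging argument that never differentiates the damping.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\T^2=(\R/2\pi\Z)^2$, with points $z=(x,y)\in[-\pi,\pi)^2$. Let $W\ge0$ be a bounded Borel function on $\T^2$ which is positive on a set of positive measure. We study the damped wave equation
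\begin{equation}\label{DWE}
\begin{cases}(\partial_t^2-\Delta+W\partial_t)u=0,\\ (u,\partial_tu)|_{t=0}=(u_0,u_1),\end{cases}
\end{equation}
through its energy
\[
E(u,t)=\frac12\int_{\T^2}|\nabla u|^2+|\partial_tu|^2\,dz .
\]
If $W$ is continuous and every geodesic meets $\{W>0\}$, the energy decays exponentially \cite{RT74}. Otherwise one looks for a rate $r(t)$ such that, for large $t$,
\begin{equation}\label{rate}
E(u,t)^{\frac12}\le Cr(t)\left(\|u_0\|_{H^2}+\|u_1\|_{H^1}\right)\quad\text{for all }(u_0,u_1)\in H^2\times H^1 .
\end{equation}
We call such a rate \emph{optimal} if for every large $t$ some nonzero data satisfy the reverse inequality, with a positive constant independent of $t$. The rate $t^{-1/2}$ always holds, and nothing faster than $t^{-1}$ is possible when a geodesic misses $\operatorname{supp}W$ \cite{AL14,BZ19}.

For the damping $\exp(-(|x|-\sigma)_+^{-\alpha})$, Kleinhenz \cite[Theorem 1.1]{Kle25} proved the rate $t^{-1}\ln(2+t)^{(2\alpha+1)/\alpha}$ and left open the correct power of the logarithm. Our first result determines it.

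\begin{theorem}\label{t:exp}
Let $\alpha>0$, $0\le\sigma<\pi$ and $W(x,y)=\exp(-(|x|-\sigma)_+^{-\alpha})$. Then \eqref{rate} holds with
\[
r(t)=\begin{cases}t^{-1}\ln(2+t)^{\frac{\alpha+1}{\alpha}},&\sigma>0,\\ t^{-1}\ln(2+t)^{\frac{\alpha-2}{\alpha}},&\sigma=0,\end{cases}
\]
and in both cases the rate is optimal.
\end{theorem}
\noindent Theorems \ref{t:1d} and \ref{t:q} treat general $y$-invariant damping.

For damping depending on both variables, the usual hypothesis is the derivative bound condition
\begin{equation}\label{DBC}
|\nabla W|\le CW^{1-\e}.
\end{equation}
When $\e\le\frac14$, $W\in W^{9,\infty}$ and $|\nabla^2W|\le CW^{1/2}$, it gives the rate $t^{-(1+\e)/(1+2\e)}$ \cite[Theorem 1.2]{Kle25}. We remove these extra hypotheses and obtain the best possible exponent. We also obtain the same exponent from regularity alone. Write $\Cc^\beta$ for the H\"older space $C^{j,\beta-j}$ with $j=\lceil\beta\rceil-1$, so that $\Cc^1$ is the space of Lipschitz functions.

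\begin{theorem}\label{t:holder}
\leavevmode
\begin{enumerate}
\item If $W$ is Lipschitz and satisfies \eqref{DBC} for some $\e\in(0,1]$, then \eqref{rate} holds with $r(t)=t^{-\frac{1+2\e}{1+3\e}}$.
\item If $W\in\Cc^\beta(\T^2)$ for some $\beta\ge1$, then \eqref{rate} holds with $r(t)=t^{-\frac{\beta+2}{\beta+3}}$. In particular every smooth damping gives the rate $t^{-1+\delta}$ for all $\delta>0$.
\end{enumerate}
For each $\e$ and each $\beta$, the rate is optimal for some damping in the class.
\end{theorem}
\noindent Both parts follow from Theorem \ref{t:2d}.

Damping supported on a disk produces faster decay than damping with the same profile on a strip. This was proved in \cite{Sun23} and \cite[Theorem 1.3]{Kle25} for damping with at least nine bounded derivatives. We prove it without any regularity.

\begin{theorem}\label{t:disk}
Let $\beta>0$ and $\gamma\in\R$, or let $\beta=0$ and $\gamma\ge0$. Suppose that $W$ is comparable to $(1-|z|)^\beta\ln(2+(1-|z|)^{-1})^{-\gamma}$ for $|z|<1$ and vanishes elsewhere. Then \eqref{rate} holds with the optimal rate
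\begin{equation}\label{diskrate}
r(t)=t^{-\frac{2\beta+5}{2\beta+7}}\ln(2+t)^{-\frac{2\gamma}{2\beta+7}} .
\end{equation}
\end{theorem}
\noindent The case $\beta=\gamma=0$ answers the question posed in \cite{Kle26}. Theorem \ref{t:convex} extends the result to strictly convex sets.

All of these rates come from estimates on the inverse of
\[
P_\la=-\Delta-\la^2+i\la W
\]
in $L^2(\T^2)$ as $\la\to\infty$. The relevant quantity is a length $\ell$, which can be thought of as the least depth to which a nearly undamped wave penetrates the damping. We define $\ell$ by a doubling condition and show that $\|P_\la^{-1}\|\le C/\ell$. In one dimension we do not cut the solution off on level sets of $W$. We follow it from a point until it has moved away from the free solution with the same Cauchy data, and show that this cannot happen without a definite amount of dissipation. In two dimensions we replace the usual normal form by a comparison between the solution and its convolutions. This uses only pointwise inequalities for $W$.

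Throughout, $C$ and $c$ are positive constants independent of $\la$, and $A\simeq B$ means $cB\le A\le CB$. Norms without a subscript are $L^2$ norms or $L^2$ operator norms.

\subsection{$y$-invariant damping}
For an interval $I$, let $3I$ be the interval with the same center and three times the length.

\begin{definition}
A periodic, locally integrable function $V\ge0$ on $\R$ is \emph{$(K,\ell)$-doubling} if
\[
\int_{3I}V\,dx\le K\left(\int_IV\,dx+\frac1{|I|}\right)\quad\text{for all intervals $I$ with }|I|\le\ell .
\]
\end{definition}

By translating $I$ one sees that a sufficient condition, with $K$ depending only on $C$, is
\begin{equation}\label{pointwise}
V(x)\le C\left(V(x')+\ell^{-2}\right)\quad\text{whenever }|x-x'|\le\ell .
\end{equation}

\begin{theorem}\label{t:1d}
Let $W=W(x)$, $K\ge1$, $\la>0$ and $0<\ell\le L\le2\pi$. Suppose that $\la W$ is $(K,\ell)$-doubling, and that every interval of length $L$ contains a set of measure at least $L/K$ on which $\la W\ge1/(KL^2)$. Then, with $C$ depending only on $K$,
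\[
\|P_\la^{-1}\|\le CL^3/\ell .
\]
\end{theorem}

The second hypothesis always holds for $L=2\pi$, a suitable $K$, and large $\la$. To apply the theorem under the non-polynomial derivative bound condition of \cite{Kle25}, we state a slightly weaker form of that condition.

\begin{assumption}\label{a:q}
We have $W\simeq W_0$ with $W_0$ continuous. There are $\e_1>0$ and a continuous, strictly increasing function $q$ on $[0,\e_1]$ with $q(0)=0$, such that on $\{0<W_0<\e_1\}$ the function $W_0$ is locally Lipschitz and
\[
|\nabla W_0|\le\frac{W_0}{q(W_0)}\quad\text{almost everywhere.}
\]
\end{assumption}

\begin{definition}\label{d:ell}
For large $\la$, define $\kappa(\la)$, $\ell(\la)$ and $m(\la)$ by
\[
\la\kappa\, q(\kappa)^2=1,\qquad\ell=q(\kappa),\qquad m(\la)=\la/\ell(\la).
\]
\end{definition}

\begin{theorem}\label{t:q}
Let $W=W(x)$, and let $\kappa,\ell,m$ be as in Definition \ref{d:ell}.
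\begin{enumerate}
\item If Assumption \ref{a:q} holds, then $\|P_\la^{-1}\|\le C/\ell(\la)$ for large $\la$, and \eqref{rate} holds with $r(t)=1/m^{-1}(t)$.
\item Let $F$ be continuous, zero on $(-\infty,0]$, and a positive $C^1$ solution of $F'=F/q(F)$ on $(0,s_0]$. Suppose $W\simeq F(\min(|x|-\sigma,s_0))$ with $0\le\sigma<\pi-s_0$, and put $L=\sigma+F^{-1}(\kappa)+\ell$. Then there is a sequence $\la_n=n+O(1)$ such that, for large $\la$ and $n$,
\[
\|P_\la^{-1}\|\le C\frac{L(\la)^3}{\ell(\la)},\qquad\|P_{\la_n}^{-1}\|\ge c\frac{L(n)^3}{\ell(n)} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The bounds of \cite[Theorem 1.4]{Kle25} involve a second function, which majorizes the measure of the sublevel sets of $W_0$ in $\{W_0>0\}$. Part 1 replaces that function by $q$, which can be much smaller. It needs no bound on second derivatives and no lower bound on the growth of the resolvent.
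\item When $\sigma>0$ we have $L\simeq1$. So part 1 is sharp for every $q$ that is the exact derivative bound of such a profile.
\item Every bounded $W(x)$ satisfies \eqref{pointwise} with $V=\la W$ and $\ell=\la^{-1/2}$. By Theorem \ref{t:1d} and Proposition \ref{p:semi}, every $y$-invariant damping therefore gives the rate $t^{-2/3}$. This rate is sharp for the indicator function of a strip \cite{AL14,Sta17}.
\end{enumerate}
\end{remark}

\subsection{Damping depending on $x$ and $y$}
A \emph{periodic direction} is a vector $v=e/|e|$, where $e\in\Z^2$ has coprime entries. Given $v$, we write $z=xv^\perp+yv$. Functions on $\T^2$ have period $T_v=2\pi|e|$ in both of these coordinates. The average along $v$ is
\[
A_vW(x)=\frac1{T_v}\int_0^{T_v}W(xv^\perp+yv)\,dy .
\]
The next assumption concerns an arbitrary scale $\ell=\ell(\la)\in[\la^{-1/2},1]$. Its second part asks that most of the damping lie under a function that does not vary too quickly on the scale $\la^{-1/2}$.

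\begin{assumption}\label{a:2d}
For each periodic direction $v$ there is $K\ge1$ such that the following hold for all large $\la$.
\begin{enumerate}
\item The function $\la A_vW$ is $(K,\ell)$-doubling.
\item There is a Borel function $U$ on $\T^2$, with $0\le U\le\la W$, such that
\begin{equation}\label{most}
\int_0^{T_v}(\la A_vW-KA_vU)_+\,dx\le K/\ell,
\end{equation}
and such that, with $\omega(p)=p+p^K$,
\begin{equation}\label{slow}
U(z)\le K\la W(z+h)+K\ell^{-\frac32}\omega(\la^{\frac12}|h|),\qquad z\in\T^2,\ h\in\R^2 .
\end{equation}
\end{enumerate}
\end{assumption}

\begin{theorem}\label{t:2d}
Suppose $W$ is bounded below by a positive constant on some ball and satisfies Assumption \ref{a:2d}. Then $\|P_\la^{-1}\|\le C/\ell(\la)$ for large $\la$.
\end{theorem}

\begin{theorem}\label{t:q2d}
Suppose $W(x,y)$ satisfies Assumption \ref{a:q}, and that for some $C_0\ge1$
\begin{equation}\label{almostinc}
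\frac{p}{q(p)}\le C_0\frac{p'}{q(p')}\quad\text{for all sufficiently small }0<p\le p'.
\end{equation}
Then the conclusions of Theorem \ref{t:q}(1) hold.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Condition \eqref{almostinc} follows from the concavity of $p/q(p)$ assumed in \cite[Theorem 1.5]{Kle25}. Thus Theorem \ref{t:q2d} has weaker hypotheses than that result, and gives a bound that is sharp in the sense of Theorem \ref{t:q}(2).
\item We do not know whether Theorem \ref{t:holder}(2) holds for $0<\beta<1$. It does for $y$-invariant damping, by Example \ref{ex:holder}.
\end{enumerate}
\end{remark}

\subsection{Literature Review}
Polynomial decay under derivative bound conditions was proved for $y$-invariant damping in \cite{BH07}. For general damping, \cite[Theorem 2.6]{AL14} gives $t^{-1/(1+4\e)}$ when \eqref{DBC} holds with small $\e$ and $W$ is sufficiently regular. The closest work to ours is \cite{Kle25}, which improved this rate and introduced the non-polynomial conditions. For smooth damping with no condition of this kind, \cite{Kle22} gives $t^{-4/5+\delta}$ when $W$ is $y$-invariant and a sum of squares of smooth functions. For arbitrary bounded damping, the rate $t^{-1/2}$ was recently improved to $o(t^{-1/2})$ in \cite{Den26}.

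For $W=(|x|-\sigma)_+^\beta$ with $\sigma>0$, the sharp rate $t^{-(\beta+2)/(\beta+3)}$ is due to \cite{Kle19,DK20}. So the examples that limit the exponents in Theorem \ref{t:holder} were known, and what is new is that no damping in those classes does worse. The case $\sigma=0$ is treated in \cite{LL17}. For rough $y$-invariant damping, \cite{Shi26} characterizes logarithmic growth of the resolvent of the generator by local averages of $W$. That regime excludes undamped strips.

The reduction to averaged damping by a normal form, and the gain from convexity, are due to Sun \cite{Sun23}. They were extended in \cite{Kle25,DKP25}, for $W\in W^{9,\infty}$ satisfying derivative bounds. Quasimodes for particular dampings on superellipses with $\beta\ge4$ are constructed in \cite{AK26}.

Several of our tools are borrowed. Comparing $\int_IV$ with $1/|I|$, and exploiting the doubling property of polynomials, is familiar from the work of Fefferman and Phong \cite{Fef83} and Shen \cite{She95} on real potentials. The quantity $|u'|^2+k^2|u|^2$ in Section \ref{s:1d} underlies the multiplier method of \cite{DK20}. Lemma \ref{l:gap} rests on an inequality of Ingham--Kahane type \cite{Kah62}, and a related Fourier reduction to one dimension appears in \cite{Den26}. Estimates like Lemma \ref{l:test} are standard for abstract damped systems, see \cite{CPSST23}. We pass from resolvents to decay by \cite{RSS19}, which extends \cite{BT10}.

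\subsection{Proof Outline}
Section \ref{s:app} derives Theorems \ref{t:exp}, \ref{t:holder} and \ref{t:q2d}, and the upper bounds in Theorem \ref{t:q}, from the general results. Section \ref{s:semi} relates resolvent bounds to decay. Section \ref{s:1d} proves the one-dimensional estimate, Theorem \ref{t:1d}, and the lower bound in Theorem \ref{t:q}. Section \ref{s:avg} proves Theorem \ref{t:2d}. Section \ref{s:convex} treats convex sets and proves Theorem \ref{t:disk}. Appendix \ref{s:appendix} contains two elementary estimates on the circle.

\section{Applications}\label{s:app}

\subsection{Derivative bound conditions}
Suppose Assumption \ref{a:q} holds, and let $0<p<\e_1$. The function $\ln\min(\max(W_0,p),\e_1)$ is Lipschitz with constant $1/q(p)$, and $W\simeq\min(W_0,\e_1)$. Hence
\begin{equation}\label{harnack}
W(z)\le C\left(W(z+h)+p\right)\quad\text{for }|h|\le q(p),
\end{equation}
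with $C$ independent of $p$. Take $p=\kappa$, so that $q(p)=\ell$ and $\la p=\ell^{-2}$. Averaging \eqref{harnack} shows that $\la A_vW$ satisfies \eqref{pointwise} for every periodic $v$. So it is $(K,\ell)$-doubling, with $K$ independent of $\la$.

Both $\kappa$ and $\ell$ decrease continuously to $0$. Therefore $\la^{-1/2}\le\ell\le1$ for large $\la$, and $m$ satisfies the hypotheses of Proposition \ref{p:semi}.

\begin{proof}[Proof of the upper bounds in Theorem \ref{t:q}]
Theorem \ref{t:1d} with length $2\pi$ and Proposition \ref{p:semi} give part 1. The damping in part 2 satisfies Assumption \ref{a:q}, so this also covers $\sigma>0$. If $\sigma=0$, then $L\to0$ and $\la W\ge c\ell^{-2}\ge cL^{-2}$ for $|x|\ge L$. Thus Theorem \ref{t:1d} applies with length $4L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:q2d}]
We apply Theorem \ref{t:2d} with $U=\la W$, and only \eqref{slow} remains to be checked. By \eqref{almostinc} we have $\kappa\le C\ell$, so $1=\la\kappa\ell^2\le C\la\ell^3$.

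If $0<|h|\le\ell$, put $p=\kappa\min(1,C_0|h|/\ell)$. Then $q(p)\ge|h|$ by \eqref{almostinc}, and
\[
\la p\le C_0\ell^{-3}|h|\le C\ell^{-\frac32}\la^{\frac12}|h|.
\]
So \eqref{slow} follows from \eqref{harnack}. If $|h|>\ell$, then $\la^{1/2}|h|\ge c\la^{1/6}$, and $\la W\le C(\la^{1/2}|h|)^6$.
\end{proof}

\subsection{Examples for $y$-invariant $W$}
In these examples we combine Theorem \ref{t:q}(2) with Proposition \ref{p:semi}.

\begin{example}[Proof of Theorem \ref{t:exp}]\label{ex:exp}
For $F(s)=\exp(-s^{-\alpha})$ we have $q(p)=\alpha^{-1}\ln(1/p)^{-(\alpha+1)/\alpha}$. Then $\ln(1/\kappa)\simeq\ln\la$, and so
\[
\ell\simeq(\ln\la)^{-\frac{\alpha+1}\alpha},\qquad F^{-1}(\kappa)\simeq(\ln\la)^{-\frac1\alpha}.
\]
Hence $L^3/\ell\simeq(\ln\la)^{(\alpha+1)/\alpha}$ if $\sigma>0$, and $L^3/\ell\simeq(\ln\la)^{(\alpha-2)/\alpha}$ if $\sigma=0$. The inverse of $\la(\ln\la)^b$ is comparable to $t(\ln t)^{-b}$, which gives the stated rates. \qed
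\end{example}

\begin{example}\label{ex:polylog}
Let $\sigma>0$ and $F(s)=s^\beta\ln(1/s)^{-\gamma}$, where $\beta>0$, or $\beta=0$ and $\gamma>0$. The quotient $F/F'=s/(\beta+\gamma/\ln(1/s))$ increases from $0$ for small $s$, and so defines a function $q$. In both cases Definition \ref{d:ell} gives $\ell^{\beta+2}\simeq\la^{-1}(\ln\la)^\gamma$. The optimal rate is therefore
\[
r(t)=t^{-\frac{\beta+2}{\beta+3}}\ln(2+t)^{-\frac{\gamma}{\beta+3}} .
\]
For $\beta>0$ this shows that \cite[Theorem 2.1(2)]{Kle25} is sharp. For $\beta=0$ it removes the loss of $t^\e$ in \cite[Theorem 2.1(3)]{Kle25}.
\end{example}

\subsection{Examples for damping depending on $x$ and $y$}

\begin{example}[Proof of Theorem \ref{t:holder}]\label{ex:holder}
Part 1 is Theorem \ref{t:q2d} with $q(p)=cp^\e$, for which $\ell\simeq\la^{-\e/(1+2\e)}$.

For part 2 we check Assumption \ref{a:2d} with $\ell=\la^{-1/(\beta+2)}$ and $U=\la W$. Since $A_vW\in\Cc^\beta$, on $3I$ it lies within $C|I|^\beta$ of a polynomial $\Pi$ of degree less than $\beta$. By scaling and the equivalence of norms on such polynomials, $\int_{3I}|\Pi|\le C\int_I|\Pi|$. Hence
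\[
\int_{3I}\la A_vW\le C\int_I\la A_vW+C\la|I|^{\beta+1},
\]
and $\la|I|^{\beta+1}\le1/|I|$ for $|I|\le\ell$. This proves the doubling condition for every $\beta>0$, which by Theorem \ref{t:1d} is enough when $W=W(x)$.

Now let $\beta\ge1$ and $b=\min(\beta,2)$. Since $W\ge0$, a bound on second differences gives
\[
W(z)\le W(z)+W(z+2h)\le2W(z+h)+C|h|^b .
\]
We have $\la|h|^b=\la^{1-b/2}(\la^{1/2}|h|)^b$. Moreover $\la^{1-b/2}\le\ell^{-3/2}$, because $(2-b)(2+\beta)\le3$. This proves \eqref{slow}. Theorem \ref{t:2d} gives $\|P_\la^{-1}\|\le C\la^{1/(\beta+2)}$, and Proposition \ref{p:semi} gives the rate.

Finally, let $W(x)$ equal $(|x|-1)_+^\beta$ for $|x|\le2$, and be smooth and positive for $|x|>1$. It belongs to both classes, with $\e=1/\beta$. By Example \ref{ex:polylog} the rates are optimal for it. \qed
\end{example}

\begin{example}
Let $\Sigma\subsetneq\T^2$ be any nonempty closed set, and let $W\simeq\exp(-\operatorname{dist}(z,\Sigma)^{-\alpha})$. Theorem \ref{t:q2d} applies with the function $q$ of Example \ref{ex:exp}, and gives the rate $t^{-1}\ln(2+t)^{(\alpha+1)/\alpha}$. The power of the logarithm is half of that given by \cite[Theorem 1.5]{Kle25} for smooth damping of this type.
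\end{example}

\section{Semigroup Theory}\label{s:semi}

For $\la>0$ and $u\in H^2$, the imaginary part of $\langle P_\la u,u\rangle$ gives
\begin{equation}\label{dissip}
\|(\la W)^{\frac12}u\|^2\le\|P_\la u\|\,\|u\| .
\end{equation}
The same holds with $P_\la^*=P_{-\la}$ on the right. An element of the kernel of $P_\la$ therefore satisfies $Wu=0$. It is then a trigonometric polynomial vanishing on a set of positive measure, so it is zero. Since $P_\la:H^2\to L^2$ is Fredholm of index zero, it is invertible.

\begin{proposition}\label{p:semi}
Let $m$ be positive, continuous and strictly increasing for large $\la$. Suppose it has positive increase: for some $b>0$ we have $m(p\la)\ge cp^bm(\la)$ for all $p\ge1$ and all large $\la$.
\begin{enumerate}
\item If $\|P_\la^{-1}\|\le Cm(\la)/\la$ for large $\la$, then \eqref{rate} holds with $r(t)=1/m^{-1}(t)$.
\item If also $\|P_{\la_n}^{-1}\|\ge cm(\la_n)/\la_n$ along a sequence $\la_n\simeq n$, then this rate is optimal.
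\end{enumerate}
\end{proposition}
\begin{proof}
Part 1 is \cite[Theorem 3.2]{RSS19}, in the form stated for \eqref{DWE} in \cite[Proposition 3.2]{Kle25}.

For part 2, let $\la=\la_n$ and choose $w$ with $\|w\|=1$ and $\|P_\la w\|\le C_1\la/m(\la)$. Then $\|w\|_{H^2}+\la\|w\|_{H^1}\le C\la^2$. Let $u$ solve \eqref{DWE} with data $(w,i\la w)$. The difference $u-e^{i\la t}w$ has zero data and source $-e^{i\la t}P_\la w$, so the energy inequality gives
\[
(2E(u,t))^{\frac12}\ge\la-C_1t\la/m(\la).
\]
Given a large $t$, positive increase lets us choose $n$ with $\la_n\simeq m^{-1}(t)$ and $m(\la_n)\ge2C_1t$. The right side is then at least $\la/2$.
\end{proof}

Our lower bounds use the next lemma. It allows quasimodes with a large error, provided the error is located where the damping is large. From now on $Q=-\Delta-\la^2$.

\begin{lemma}\label{l:test}
Let $V=\la W$ and $R=\|P_\la^{-1}\|$. If $u\in H^2$ and $Qu=f+V^{1/2}g$ with $f,g\in L^2$, then
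\[
\|u\|\le R\|f\|+R^{\frac12}\left(\|g\|+\|V^{\frac12}u\|\right).
\]
\end{lemma}
\begin{proof}
By \eqref{dissip} for the adjoint, $\|P_\la^{-1}V^{1/2}\|=\|V^{1/2}(P_\la^*)^{-1}\|\le R^{1/2}$. Now apply $P_\la^{-1}$ to the identity $P_\la u=f+V^{1/2}(g+iV^{1/2}u)$.
\end{proof}

\section{Proofs for $y$-invariant $W$}\label{s:1d}

\subsection{The one-dimensional estimate}
Let $\Theta(p)=\min(p^{-1/2},p^{-2})$, with $\Theta(0)=\infty$. This function is decreasing and integrable on $(0,\infty)$. The terms $V_2$ and $V_3$ below are needed only in Section \ref{s:avg}.

\begin{proposition}\label{p:1d}
Let $K,T\ge1$, $0<\ell\le1$, $\tau>0$ and $\Ec\in\R$. On $\R/T\Z$, let $V$ be $(K,\ell)$-doubling, let $u\in H^2$, and let $f,g\in L^2$ be nonnegative. Suppose that
\begin{enumerate}
\item[(a)] $|u''+\Ec u|\le f+V^{1/2}g$;
\item[(b)] every interval of length $1$ contains a set of measure at least $1/K$ on which $|u|\le g$;
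\item[(c)] $V\le V_1+V_2+V_3$, where the $V_j$ are nonnegative and
\[
V_1|u|^2\le g^2,\qquad\int_0^TV_2\le K/\ell,\qquad V_3\le K\ell^{-\frac32}\Theta(|u|/\tau).
\]
\end{enumerate}
Then $\|u\|\le CN$, where $C$ depends only on $K$ and
\[
N^2=\|f\|^2+\ell^{-1}\left(\|g\|^2+T\tau^2\right).
\]
\end{proposition}

\begin{proof}
All constants in this proof depend only on $K$. By (c),
\begin{equation}\label{V3}
V_3|u|^2\le K\ell^{-\frac32}\tau^2 .
\end{equation}

\emph{Step 1: small $\Ec$.} By (b), on every unit interval $I$ we have $\sup_I|u|^2\le2K\int_Ig^2+2\int_I|u'|^2$. Hence
\begin{equation}\label{poincare}
\|u\|+\|u\|_{L^\infty}\le C(N+\|u'\|).
\end{equation}
With (c) and \eqref{V3}, this gives $\|V^{1/2}u\|\le C\ell^{-1/2}(N+\|u'\|)$. Since $\|g\|\le\ell^{1/2}N$, integration by parts and (a) yield
\[
\|u'\|^2-\Ec\|u\|^2\le\|f\|\|u\|+\|g\|\|V^{\frac12}u\|\le CN(N+\|u'\|).
\]
Therefore
\begin{equation}\label{energy}
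\|u'\|^2\le2\Ec\|u\|^2+CN^2 .
\end{equation}
By \eqref{poincare} and \eqref{energy}, there is $k_0\in(0,1]$ such that the proposition holds for $\Ec\le k_0^2$.

From now on $\Ec=k^2$ with $k\ge k_0$. Put $\varrho=\frac1{10}\min(\ell,1/k)$, so that
\begin{equation}\label{scales}
\varrho\le\ell,\qquad k\varrho\le\tfrac1{10},\qquad\ell\le Ck\varrho .
\end{equation}
Call a point $x_0$ \emph{light} if $\int_{x_0}^{x_0+\varrho}V\le(K+1)/\varrho$, and \emph{heavy} otherwise.

\emph{Step 2: heavy points.} Let $x_0$ be heavy and $I=[x_0,x_0+\varrho]$. Then $\int_I(V_1+V_3)\ge1/\varrho$, so by (c) and \eqref{V3}
\[
\min_I|u|^2\le\varrho\int_I(V_1+V_3)|u|^2\le\varrho\int_Ig^2+K\tau^2 .
\]
Also $|u(x_0)|^2\le2\min_I|u|^2+2\varrho\int_I|u'|^2$. We integrate in $x_0$ and use \eqref{energy} to get
\begin{equation}\label{heavy}
\int_{\{\text{heavy}\}}|u|^2\le CN^2+2\varrho^2\|u'\|^2\le CN^2+\tfrac1{25}\|u\|^2 .
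\end{equation}

\emph{Step 3: the stopping time.} We claim that every light point $x_0$ satisfies
\begin{equation}\label{light}
|u(x_0)|\le CN_0,\qquad\text{where }N_0^2=\int_{x_0}^{x_0+1}(f^2+\ell^{-1}g^2)\,dx+\ell^{-1}\tau^2 .
\end{equation}
The integral of $N_0^2$ over $x_0\in[0,T]$ is $N^2$, so \eqref{heavy} and \eqref{light} prove the proposition.

To prove the claim we may assume $u(x_0)\ne0$. Let $Y=(u,u'/k)$. Dividing $u,f,g,\tau$ by the same constant, we arrange that $|Y(x_0)|=1$. It is then enough to show that $N_0\ge c$, and we may assume that $N_0\le1$.

Let $X=[x_0,x_1]$ be the longest interval with $x_1\le x_0+1$ and
\begin{equation}\label{stop}
\int_X|u''+k^2u|\,dx\le k/10 .
\end{equation}
We have $Y'=k(Y_2,-Y_1)+(0,(u''+k^2u)/k)$, and the first term generates a rotation. Hence $0.9\le|Y|\le1.1$ on $X$.

Suppose that an interval $I\subset X$ has length at most $1/(10k)$ and contains a point $x_*$ with $|u(x_*)|\le\frac12$. Then $|u'(x_*)|\ge0.74k$, while \eqref{stop} gives $\int_I|u''|\le0.21k$. So $|u(x)-u(x')|\ge\frac k2|x-x'|$ for $x,x'\in I$. Consequently
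\begin{equation}\label{diam}
\operatorname{diam}\{x\in I:|u|\le p\}\le4p/k\quad\text{whenever }I\subset X,\ |I|\le\tfrac1{10k},\ 0<p\le\tfrac12 .
\end{equation}
Since $X$ is a union of at most $Ck$ such intervals, and $|X|\le1$,
\begin{equation}\label{sublevel}
|\{x\in X:|u|\le p\}|\le Cp\quad\text{for all }p>0 .
\end{equation}

\emph{Step 4: the mass of $V$ on $X$.} By \eqref{sublevel} and the layer cake formula, $\int_X\Theta(|u|/\tau)\le C\tau$. As $N_0\le1$, we have $\tau\le\ell^{1/2}$ and $\int_Xg^2\le\ell$. Thus $\int_X(V_2+V_3)\le C/\ell$. Put $\theta=k\varrho/8$. By (c), \eqref{scales} and $k\ge k_0$,
\begin{equation}\label{away}
\int_{X\cap\{|u|>\theta\}}V\le\frac{\ell}{\theta^2}+\frac C\ell\le\frac C\varrho .
\end{equation}

Next we show that
\begin{equation}\label{short}
\int_IV\le C/\varrho\quad\text{for every interval }I\subset X\text{ with }|I|\le\varrho .
\end{equation}
If $|X|<\varrho$, this holds because $x_0$ is light. Otherwise we may enlarge $I$ within $X$ so that $|I|=\varrho$. By \eqref{diam}, the set $I\cap\{|u|\le\theta\}$ has diameter at most $\varrho/2$. So $|u|>\theta$ on an open interval $I'\subset I$ of length $\varrho/4$, and \eqref{away} gives $\int_{I'}V\le C/\varrho$. Since $I\subset9I'$, two applications of the doubling condition prove \eqref{short}.

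By \eqref{diam}, the set $X\cap\{|u|\le\theta\}$ is covered by at most $Ck$ subintervals of $X$ of length at most $\varrho$. Thus \eqref{away} and \eqref{short} give $\int_XV\le Ck/\varrho$.

\emph{Step 5: conclusion.} If $x_1<x_0+1$, then equality holds in \eqref{stop}. By (a), the Cauchy--Schwarz inequality, Step 4 and \eqref{scales},
\[
\frac k{10}\le N_0+C\left(\frac k\varrho\right)^{\frac12}\ell^{\frac12}N_0\le CkN_0 .
\]
If $x_1=x_0+1$, then (b) and \eqref{sublevel} give a subset of $X$ of measure at least $1/(2K)$ on which $g\ge|u|\ge c$. In either case $N_0\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1d}]
Expand in a Fourier series in $y$ and rescale $x$ by $L$. The potential becomes $V(x)=L^2\la W(Lx)$, which has period $T=2\pi/L\ge1$ and is $(K,\ell/L)$-doubling. It suffices to show that $-u''-\Ec u+iVu=f$ implies $\|u\|\le C(L/\ell)\|f\|$, for all $\Ec\in\R$.

Proposition \ref{p:1d} applies with source $|f|$, $g=(KV)^{1/2}|u|$, $V_1=V$, $V_2=V_3=0$, and any $\tau>0$. As in \eqref{dissip}, $\|g\|^2\le K\|f\|\|u\|$. Letting $\tau\to0$ gives $\|u\|^2\le C\|f\|^2+C(L/\ell)\|f\|\|u\|$, and the estimate follows.
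\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{t:q}}
Evaluate $\kappa,\ell,L$ at a large integer $n$, and put $s_1=F^{-1}(\kappa)$. Then $nF(s_1)=\ell^{-2}$. The derivative $(\ln F)'=1/q(F)$ is at least $1/\ell$ to the left of $s_1$ and at most $1/\ell$ to the right. Therefore
\begin{equation}\label{profile}
nF(s_1+p)\le\ell^{-2}e^{p/\ell}\ \text{ for }p\le2\ell,\qquad nF(s_1+p)\ge\ell^{-2}\ \text{ for }0\le p\le2\ell .
\end{equation}
Let $k=\pi/(2L)$ and $\la=\la_n=(n^2+k^2)^{1/2}$. Since $L\ge\ell\ge n^{-1/2}$, we have $\la_n=n+O(1)$. Put $V=\la W$ and
\[
u=e^{iny}\chi(x)\cos(kx).
\]
Here $0\le\chi\le1$, $\chi=1$ for $|x|\le L$, $\chi=0$ for $|x|\ge L+\ell$, and $|\chi^{(j)}|\le C\ell^{-j}$ for $j=1,2$.

Write $|x|=\sigma+s_1+p$. Then $|u|\le k|p-\ell|$, so \eqref{profile} gives
\[
\|V^{\frac12}u\|^2\le Ck^2\ell^{-2}\int_{-\infty}^{2\ell}e^{p/\ell}(p-\ell)^2\,dp\le Ck^2\ell .
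\]
The function $Qu$ is bounded by $Ck/\ell$ and supported in $L\le|x|\le L+\ell$, where $V\ge c\ell^{-2}$. Thus $Qu=V^{1/2}g$ with $\|g\|^2\le Ck^2\ell$. Since $\|u\|^2\ge cL$, Lemma \ref{l:test} gives $\|P_\la^{-1}\|\ge cL/(k^2\ell)\ge cL^3/\ell$. \qed

\section{Proof of reduction to averaged damping}\label{s:avg}

In this section we prove Theorem \ref{t:2d}. We take $\la$ large, and normalize all tori and circles to have measure one. Fix a small ball $B$ such that $W\ge c$ on its double $2B$. Let $V=\la W$, let $0\ne u\in H^2$, and put
\[
f=P_\la u,\qquad\tau=\|V^{\frac12}u\|+\|f\|+\la^{-1}\|u\| .
\]
Since $W$ is bounded,
\begin{equation}\label{apriori}
\|Qu\|\le C\la^{\frac12}\tau,\qquad\|u\|_{L^2(2B)}\le C\tau .
\end{equation}
We will prove that
\begin{equation}\label{goal}
\|u\|\le C\ell^{-\frac12}\tau .
\end{equation}
This suffices. Indeed $\ell^{-1/2}\la^{-1}\to0$, so \eqref{goal} and \eqref{dissip} give $\|u\|^2\le C\ell^{-1}(\|f\|\|u\|+\|f\|^2)$, and hence $\|u\|\le C\ell^{-1}\|f\|$.

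\subsection{Reduction to periodic directions}
Choose a nonnegative $\chi\in C_c^\infty(B)$ with mean one, and $M\ge1$ with $\sum_{|\nu|>M}|\hat\chi(\nu)|\le\frac12$. Put $\delta=(40M)^{-1/2}$.

Call a periodic direction $v=e/|e|$ \emph{resonant} if $|e|\le M$ and some $\eta\in|e|^{-1}\N$ satisfies $|\la^2-\eta^2|\le\delta^2\la$. Any other $\eta'\in|e|^{-1}\N$ has $|\eta^2-\eta'^2|\ge\la/(2M)=20\delta^2\la$, so
\begin{equation}\label{gap}
|\la^2-\eta'^2|\ge19\delta^2\la .
\end{equation}
In particular $\eta$ is unique. The resonant directions depend on $\la$, but lie in a fixed finite set. For resonant $v$, let $u_v$ be the part of the Fourier series of $u$ on the line $\{\zeta\in\Z^2:\zeta\cdot v=\eta\}$. Let $\Rc_v$ be the part of this line where $|\zeta\cdot v^\perp|\le\delta\la^{1/2}$.

\begin{lemma}\label{l:gap}
If the Fourier coefficients of $w\in H^2(\T^2)$ vanish on $\Rc_v$ for every resonant $v$, then
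\[
\|w\|\le C\left(\|w\|_{L^2(B)}+\la^{-\frac12}\|Qw\|\right).
\]
\end{lemma}
\begin{proof}
Let $\Gamma=\{\zeta\in\Z^2:||\zeta|^2-\la^2|\le\frac12\delta\la^{1/2}\}$, and let $w_1$ be the part of $w$ with frequencies in $\Gamma$. Then $\|w-w_1\|\le C\la^{-1/2}\|Qw\|$.

Suppose that $\zeta$ and $\zeta+\nu$ lie in $\Gamma$, with $0<|\nu|\le M$. Let $v=e/|e|$ be a periodic direction orthogonal to $\nu$ with $\zeta\cdot v\ge0$, so that $|e|\le M$. From $|2\zeta\cdot\nu+|\nu|^2|\le\delta\la^{1/2}$ we get $|\zeta\cdot v^\perp|\le\frac23\delta\la^{1/2}$. It follows that $|\la^2-(\zeta\cdot v)^2|\le\delta^2\la$. So $v$ is resonant and $\zeta\in\Rc_v$.

Distinct frequencies of $w_1$ are therefore more than $M$ apart. Expanding $|w_1|^2$ and using the Cauchy--Schwarz inequality gives
\[
\int\chi|w_1|^2\ge\Big(1-\sum_{|\nu|>M}|\hat\chi(\nu)|\Big)\|w_1\|^2\ge\tfrac12\|w_1\|^2 .
\]
Thus $\|w_1\|\le C\|w\|_{L^2(B)}+C\|w-w_1\|$, which proves the lemma.
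\end{proof}

Apply the lemma to $u$ with its frequencies in the sets $\Rc_v$ removed. By \eqref{apriori},
\begin{equation}\label{reduce}
\|u\|\le C\tau+C\sum_{v\text{ resonant}}\|u_v\| .
\end{equation}
It remains to bound each $\|u_v\|$ by $C\ell^{-1/2}\tau$.

Fix a resonant $v$. We use the coordinates $z=xv^\perp+yv$ and regard all functions as functions on $(\R/T_v\Z)^2$, which preserves their $L^2$ norms. Write $u_v=a(x)e^{i\eta y}$, $\Ec=\la^2-\eta^2$ and $\bar V=A_vV$. Take the coefficient of $e^{i\eta y}$ in $Qu=f-iVu$ and apply the Cauchy--Schwarz inequality in $y$. This gives
\begin{equation}\label{aeq}
|a''+\Ec a|\le f_0+\bar V^{\frac12}g_0,\qquad f_0=(A_v|f|^2)^{\frac12},\quad g_0=(A_v(V|u|^2))^{\frac12}.
\end{equation}
Both $\|f_0\|$ and $\|g_0\|$ are at most $\tau$. This is hypothesis (a) of Proposition \ref{p:1d}. The main task is to obtain hypothesis (c), because $\tau$ controls the dissipation of $u$ and not that of $u_v$.

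\subsection{Frequency localization}
Choose $\psi\in C_c^\infty(\R^2;[0,1])$, equal to $1$ for $|\zeta|\le1$ and supported in $|\zeta|\le2$. Define
\[
S_j=\psi\left(\frac{-i\nabla-\eta v}{\mu_j}\right),\qquad\mu_0=2\delta\la^{\frac12},\quad\mu_1=\la^{\frac78}.
\]
Then $S_0S_1=S_0$. Moreover $e^{-i\eta y}S_jw=\phi_j*(e^{-i\eta y}w)$, where the convolution is over $\R^2$, $\phi_j(h)=\mu_j^2\phi(\mu_jh)$, and $\phi$ is a Schwartz function with integral one.

We claim that
\begin{equation}\label{S0}
\|S_0u-u_v\|+\|S_1u_v-u_v\|\le C\la^{-1}\|Qu\|\le C\la^{-\frac12}\tau .
\end{equation}
Let $\xi v^\perp+\eta'v$ be a frequency of either difference. If $\eta'=\eta$, then $|\xi|\ge\mu_0$. If $\eta'\ne\eta$, then $|\xi|\le2\mu_0$ and \eqref{gap} holds. In both cases $|\xi^2+\eta'^2-\la^2|\ge3\delta^2\la$, which proves \eqref{S0}.

The rapid decay of $\phi$ gives $\|S_ju\|_{L^2(B)}\le C\|u\|_{L^2(2B)}+C\la^{-1}\|u\|\le C\tau$. By \eqref{S0}, also $\|u_v\|_{L^2(B)}\le C\tau$. So there is an interval $I_0$, depending only on $B$ and $v$, with
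\begin{equation}\label{obs}
\|a\|_{L^2(I_0)}\le C\tau .
\end{equation}

\begin{lemma}\label{l:osc}
The function $w=e^{-i\eta y}S_1u$ satisfies
\[
\sup_x\|w(z-h)-w(z)\|_{L^2_y}\le C(1+\la^{\frac12}|h|)\tau\quad\text{for all }h\in\R^2 .
\]
\end{lemma}
\begin{proof}
Write $w=\phi_1*a+e^{-i\eta y}b$, where $b=S_1(u-u_v)$. We have $|\Ec|\le\la$ and $\|a''+\Ec a\|\le\|Qu\|$. So Lemma \ref{l:ode}(2), \eqref{apriori} and \eqref{obs} give $\|a'\|_{L^\infty}\le C\la^{1/2}\tau$. This handles $\phi_1*a$.

The Fourier coefficients of $b$ vanish on $\Rc_v$. They also vanish on every other $\Rc_{v'}$, since that set is at distance at least $c\la$ from $\eta v$. The estimates above give $\|b\|_{L^2(B)}\le C\tau$, and $\|Qb\|\le\|Qu\|$. Hence $\|b\|\le C\tau$ by Lemma \ref{l:gap}.

Now expand $b=\sum b_{\eta'}(x)e^{i\eta'y}$. Every $\eta'$ that occurs satisfies \eqref{gap}. Applying Lemma \ref{l:ode}(1) to each term,
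\[
\sup_x\|b\|_{L^2_y}^2\le\sum_{\eta'}\|b_{\eta'}\|_{L^\infty}^2\le C\left(\|b\|^2+\la^{-1}\|Qb\|^2\right)\le C\tau^2 .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t:2d}}
Let $K$ and $U$ be given by Assumption \ref{a:2d} for the direction $v$. Put $\bar U=A_vU$ and $\Lambda=\ell^{-3/2}$.

\begin{lemma}\label{l:transfer}
There is a function $g_1(x)\ge0$ with $\|g_1\|\le C\tau$ such that, almost everywhere on $\{\bar U\ge2/\ell\}$,
\[
\bar U|a|^2\le g_1^2+C\Lambda(1+\bar U/\Lambda)^{-3}\tau^2 .
\]
\end{lemma}
\begin{proof}
Consider a point $z$ with $U(z)\ge1/\ell$. Define $\rho=\rho(z)>0$ by $2K\Lambda\,\omega(\la^{1/2}\rho)=U(z)$. By \eqref{slow},
\begin{equation}\label{ball}
U(z)\le2KV(z-h)\quad\text{for }|h|\le\rho .
\end{equation}
Since $U(z)/\Lambda\ge\ell^{1/2}\ge\la^{-1/4}$, we have $\rho\ge2\rho_0$, where $\rho_0=\la^{-3/4}/(8K)$. Define
\[
G=|\phi_1|*(V^{\frac12}|u|)+\la^{\frac12}\left(\mathbf 1_{|h|>\rho_0}|\phi_1|\right)*|u| .
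\]
As $\mu_1\rho_0\simeq\la^{1/8}$, the $L^1$ norm of the second kernel decays faster than any power of $\la$. So $\|G\|\le C\tau$.

Split the convolution $w=\phi_1*(e^{-i\eta y}u)$ at radius $\rho_0$. Using \eqref{ball} on the inner part and $U\le C\la$ on the outer part, we get
\begin{equation}\label{near}
U(z)^{\frac12}|w(z-h)|\le CG(z-h)\quad\text{for }|h|\le\rho/2 .
\end{equation}
Next, $e^{-i\eta y}S_0u=\phi_0*w$. Its value at $z$ is
\[
\int_{|h|\le\rho/2}\phi_0(h)w(z-h)\,dh+w(z)\int_{|h|>\rho/2}\phi_0(h)\,dh+\int_{|h|>\rho/2}\phi_0(h)\big(w(z-h)-w(z)\big)\,dh .
\]
We estimate the first two terms by \eqref{near}. In the third, the definition of $\rho$ gives $(1+\la^{1/2}|h|)^K\ge c(1+U(z)/\Lambda)$. That term is therefore at most $C(1+U(z)/\Lambda)^{-2}H(z)$ in absolute value, where
\[
H(z)=\int_{\R^2}|\phi_0(h)|(1+\la^{\frac12}|h|)^{2K}|w(z-h)-w(z)|\,dh .
\]
By Lemma \ref{l:osc} and Minkowski's inequality, $\sup_x\|H\|_{L^2_y}\le C\tau$.

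Let $G_1=|\phi_0|*G+G+\la^{1/2}|S_0u-u_v|$, so that $\|G_1\|\le C\tau$ by \eqref{S0}. Since $U(1+U/\Lambda)^{-1}\le\Lambda$, we have shown that
\[
U|a|^2\le CG_1^2+C\Lambda(1+U/\Lambda)^{-3}H^2\quad\text{on }\{U\ge1/\ell\}.
\]
Fix $x$ with $\bar U(x)\ge2/\ell$, and integrate this over the set of $y$ where $U\ge\bar U(x)/2$. The integral of $U$ over that set is at least $\bar U(x)/2$. The lemma follows with $g_1=C\|G_1\|_{L^2_y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2d}]
Let $X_1=\{\bar U|a|^2\le2g_1^2\}$ and $X_3=\{\bar U\ge2/\ell\}\setminus X_1$. On $X_3$, Lemma \ref{l:transfer} shows that $p=\bar U/\Lambda$ satisfies $p(1+p)^3\le C\tau^2/|a|^2$. This bounds both $p$ and $p^4$, so $p\le C\Theta(|a|/\tau)$. Define
\[
V_1=K\bar U\mathbf 1_{X_1},\qquad V_2=(\bar V-K\bar U)_++2K/\ell,\qquad V_3=K\bar U\mathbf 1_{X_3},
\]
and $g=g_0+(2K)^{1/2}g_1+|a|\mathbf 1_{I_0}$. Then $\bar V\le V_1+V_2+V_3$. Using \eqref{most} and \eqref{obs},
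\[
V_1|a|^2\le g^2,\qquad\int V_2\le C/\ell,\qquad V_3\le C\ell^{-\frac32}\Theta(|a|/\tau),\qquad\|g\|\le C\tau .
\]
Also $|a|\le g$ on $I_0$, the function $\bar V$ is $(K,\ell)$-doubling, and \eqref{aeq} holds.

Rescale $x$ so that the period is $1$. This changes only the constants, because $2\pi\le T_v\le2\pi M$. Proposition \ref{p:1d} now gives $\|u_v\|=\|a\|\le C\ell^{-1/2}\tau$. With \eqref{reduce}, this proves \eqref{goal}.
\end{proof}

\section{Applications involving geometry of the damped set}\label{s:convex}

Let $\Omega\subset\R^2$ be a bounded convex open set whose boundary is $C^2$ with positive curvature. Suppose $\overline\Omega$ projects injectively to $\T^2$, and identify it with its image. Let $d(z)$ be the distance from $z$ to the complement of $\Omega$. With $\beta,\gamma$ as in Theorem \ref{t:disk}, put $F(s)=s^\beta\ln(2+1/s)^{-\gamma}$ for $s>0$, and $F(0)=0$.

\begin{theorem}\label{t:convex}
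Suppose $W\simeq F(d)$, and let $\ell=(\la^{-1}(\ln\la)^\gamma)^{2/(2\beta+5)}$. Then $\|P_\la^{-1}\|\le C/\ell$ for large $\la$, and \eqref{rate} holds with the rate \eqref{diskrate}. If some geodesic misses $\overline\Omega$, then $\|P_\la^{-1}\|\ge c/\ell$ along a sequence $\la_n\simeq n$, and the rate is optimal.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem \ref{t:disk} is the case of the unit disk, whose closure is missed by the geodesic $x=\pi$. For its indicator function we obtain the sharp bound $\|P_\la^{-1}\|\le C\la^{2/5}$ asked for in \cite{Kle26}.
\item In the statements of \cite[Theorems 1.3 and 6.2]{Kle25} the power of the logarithm has the opposite sign. The proof given there produces the sign in \eqref{diskrate}.
\end{enumerate}
\end{remark}

The statements about decay follow from the resolvent bounds and Proposition \ref{p:semi}. Put $\Phi(s)=s^{1/2}F(s)$. For bounded $s$ and large $\la$ we have
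\begin{equation}\label{Ffacts}
F(s')\le CF(s)\ \text{ for }0\le s'\le2s,\qquad\la\Phi(\ell)\simeq\ell^{-2},\qquad\ell\ge\la^{-\frac25}.
\end{equation}

\subsection{Growth of the averaged damping}
Fix a periodic direction $v=e/|e|$, with coordinates $z=xv^\perp+yv$. Let $(x_\pm,y_\pm)$ be the points of $\overline\Omega$ with largest and smallest $x$, and put $s(x)=\min(x-x_-,x_+-x)_+$.

\begin{lemma}\label{l:chord}
For $x_-<x<x_+$, the chord of $\Omega$ over $x$ has length at most $Cs^{1/2}$, and $d\le s$ on it. It contains a segment of length $cs^{1/2}$ on which $d\ge cs$. For $x$ near $x_\pm$, this segment can be centered at $y_\pm$.
\end{lemma}
\begin{proof}
The length bound follows from the positive curvature at $(x_\pm,y_\pm)$. We have $d\le s$ because the lines $x=x_\pm$ miss $\Omega$. For some $R_0>0$, $\Omega$ contains disks of radius $R_0$ tangent to its boundary at $(x_\pm,y_\pm)$. If $s=|x-x_\pm|\le R_0/2$ and $|y-y_\pm|^2\le R_0s/2$, then
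\[
d\ge R_0-\left((R_0-s)^2+|y-y_\pm|^2\right)^{\frac12}\ge s/2 .
\]
For $s\ge R_0/2$ the segment exists by compactness.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:convex}]
We check Assumption \ref{a:2d}. By Lemma \ref{l:chord}, the integral of $W$ along the chord over $x$ is comparable to $\Phi(s(x))$. Summing over the translates of $\Omega$,
\[
A_vW(x)\simeq\sum_{j\in\Z}\Phi\big(s(x+2\pi j/|e|)\big).
\]
The number of nonzero terms is bounded. By \eqref{Ffacts}, $\la\Phi(s)\le C(\la\Phi(s')+\ell^{-2})$ when $|s-s'|\le\ell$. So $\la A_vW$ satisfies \eqref{pointwise}.

Take $U=\la W\mathbf 1_{\{d\ge\ell\}}$. By Lemma \ref{l:chord}, there is $C_1$ such that the chord integral of $U$ is comparable to $\la\Phi(s)$ when $s\ge C_1\ell$. For large $K$, the left side of \eqref{most} is therefore at most $C\la\int_0^{C_1\ell}\Phi(s)\,ds\le C/\ell$.

If $d(z)\ge\ell$ and $|h|\le\ell/2$, then $d(z+h)\ge d(z)/2$, so $U(z)\le C\la W(z+h)$. If $|h|>\ell/2$, then $\la^{1/2}|h|\ge\frac12\la^{1/10}$, so $U\le C(\la^{1/2}|h|)^{10}$. This proves \eqref{slow}, and Theorem \ref{t:2d} applies.
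\end{proof}

\subsection{Quasimodes}
\begin{proof}[Proof of the lower bound in Theorem \ref{t:convex}]
A geodesic that misses $\overline\Omega$ is not dense, so its direction $v$ is periodic. Then $x_+<x_-'$, where $x_-'=x_-+2\pi/|e|$, and $W=0$ on the strip $x_+\le x\le x_-'$. Put
\[
k=\frac{\pi}{x_-'-x_+},\qquad\eta=\frac n{|e|},\qquad\la=\la_n=(\eta^2+k^2)^{\frac12},\qquad V=\la W .
\]
For large $n$, the cylinder $(x_+-3\ell,x_-'+3\ell)\times(\R/T_v\Z)$ embeds isometrically in $\T^2$, and we work on it. There
\[
e^{-i\eta y}Qe^{i\eta y}=Q_x+Q_y,\qquad Q_x=-\partial_x^2-k^2,\quad Q_y=-\partial_y^2-2i\eta\partial_y .
\]

Let $a(x)=\chi(x)\sin(k(x-x_+))$. Here $\chi=1$ within distance $\ell$ of $[x_+,x_-']$, $\chi=0$ beyond distance $2\ell$, and $|\chi^{(j)}|\le C_j\ell^{-j}$. Since $|a|\le C\ell$ where $W>0$,
\[
\|a\|\simeq1,\qquad\|V^{\frac12}a\|^2\le C\la\Phi(\ell)\ell^3\le C\ell .
\]
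We have $Q_xa=p_++p_-$, with one term on each side of the strip. Each is supported where $\ell\le s\le2\ell$, and $\|Q_x^jp_\pm\|\le C_j\ell^{-1/2-2j}$. On these supports $V\le C\la F(\ell)\le C\ell^{-5/2}$.

We add a correction that moves this error into $\Omega$. By Lemma \ref{l:chord}, there are functions $\theta_\pm(y)$ of mean one, obtained by rescaling a fixed smooth bump to width $c\ell^{1/2}$, such that $V\ge c\ell^{-5/2}$ on the support of $p_\pm\theta_\pm$. They satisfy $\|\theta_\pm\|\le C\ell^{-1/4}$. Write
\[
\theta_\pm=1+\e_\pm e^{-2i\eta y}+\theta_\pm^*,
\]
where $\theta^*_\pm$ has no Fourier modes at the frequencies $0$ and $-2\eta$. Since $\eta\ell^{1/2}\ge c\la^{4/5}$, the numbers $\e_\pm$ decay faster than any power of $\la$. At every other frequency $\nu\in|e|^{-1}\Z$, the eigenvalue $\nu(\nu+2\eta)$ of $Q_y$ has modulus at least $\eta/|e|$. So we can define
\[
b_\pm=\sum_{j=0}^{6}\big((-Q_x)^jp_\pm\big)\big(Q_y^{-j-1}\theta_\pm^*\big).
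\]
As $\la\ell^2\ge\la^{1/5}$, we have $\|b_\pm\|\le C\la^{-1}\ell^{-3/4}\to0$. By \eqref{Ffacts}, $\|V^{1/2}b_\pm\|^2\le C\la^{-2}\ell^{-4}\le C\ell$. The sum telescopes to give
\[
(Q_x+Q_y)b_\pm=p_\pm\theta_\pm^*-\big((-Q_x)^7p_\pm\big)\big(Q_y^{-7}\theta_\pm^*\big),
\]
and the last term has norm at most $C\ell^{-3/4}(\la\ell^2)^{-7}\le C\la^{-1}$.

Let $u=e^{i\eta y}(a+b_++b_-)$. Then $\|u\|\simeq1$, $\|V^{1/2}u\|^2\le C\ell$, and
\[
Qu=e^{i\eta y}(p_+\theta_++p_-\theta_-)+f,\qquad\|f\|\le C\la^{-1}.
\]
The first term equals $V^{1/2}g$ with $\|g\|^2\le C\ell^{5/2}\ell^{-3/2}=C\ell$. With $R=\|P_\la^{-1}\|$, Lemma \ref{l:test} gives $c\le R\la^{-1}+(R\ell)^{1/2}$. Hence $R\ge c/\ell$.
\end{proof}

\appendix
\section{Basic Estimates}\label{s:appendix}

\begin{lemma}\label{l:ode}
Fix $T>0$ and an interval $I_0\subset\R/T\Z$. Let $w\in H^2(\R/T\Z)$, $\Ec\in\R$ and $f=w''+\Ec w$. The following hold with $C$ depending only on $T$ and $I_0$.
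\begin{enumerate}
\item If $|\Ec|\ge1$, then $\|w\|_{L^\infty}^2\le C(\|w\|^2+|\Ec|^{-1}\|f\|^2)$.
\item If $\la\ge\max(1,|\Ec|)$, then $\|w'\|_{L^\infty}\le C(\|f\|+\la^{1/2}\|w\|_{L^2(I_0)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Let $k=|\Ec|^{1/2}$, so that $|\xi^2-\Ec|\ge k\,||\xi|-k|$. The sum of $(1+(|\xi|-k)^2)^{-1}$ over $\xi\in\frac{2\pi}T\Z$ is bounded uniformly in $k$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_\xi|\hat w(\xi)|\Big)^2\le C\sum_\xi\left(1+(|\xi|-k)^2\right)|\hat w(\xi)|^2\le C\left(\|w\|^2+k^{-2}\|f\|^2\right).
\]

2) If $\Ec\le0$, then $\|w''\|\le\|f\|$ by Fourier series, and $w'$ has mean zero. So $\|w'\|_{L^\infty}\le C\|f\|$. If $\Ec>0$, the derivative of $(|w'|^2+\Ec|w|^2)^{1/2}$ is bounded by $|f|$. Hence
\[
\|w'\|_{L^\infty}\le C\left(\|f\|+\|w'\|_{L^2(I_0)}+\la^{\frac12}\|w\|_{L^2(I_0)}\right).
\]
To finish, substitute $w''=f-\Ec w$ into the interpolation inequality
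\[
\|w'\|_{L^2(I_0)}\le C\left(\la^{\frac12}\|w\|_{L^2(I_0)}+\la^{-\frac12}\|w''\|_{L^2(I_0)}\right).\qedhere
\]
\end{proof}

\end{document}
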